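# Geodesic Motion from Null Energy Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Geroch–Jang theorem derives the geodesic motion of small bodies in general relativity from conservation and the dominant energy condition. Weatherall asked whether a weaker hypothesis, such as the weak energy condition, would still yield geodesics, of whatever causal character. We show that the null energy condition suffices in every spacetime, and that up to sign it is the weakest closed convex pointwise condition that does. We then turn to the averaged null energy condition. For bodies whose stresses are bounded by their mass times some power of their inverse radius, this suffices in every Einstein spacetime. Among spacetimes obeying the null convergence condition, it suffices in no others.

## I. Introduction

Small free bodies in general relativity are expected to follow geodesics, whatever they are made of. The classical theorem to this effect is the following [1], which we state in the form given in [2].

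**Theorem 1.1 (Geroch and Jang).** *Let $\gamma$ be a smooth embedded timelike curve in a spacetime $(M,g_{ab})$. Assume that every open neighborhood of $\gamma$ contains the support of a smooth symmetric field $T^{ab}$ such that*

1. *$T^{ab}$ obeys the dominant energy condition;*
2. *$\nabla_aT^{ab}=0$; and*
3. *$T^{ab}$ is not identically zero.*

*Then $\gamma$ is a geodesic.*

No matter equations appear here, and no bounds on multipole moments. Beyond conservation, all that is assumed about the material is the energy condition.

Ehlers and Geroch [3] extended the theorem to bodies that perturb the metric, and Geroch and Weatherall [4] to bodies that are not strictly confined. Both keep the dominant energy condition, and Bezares *et al.* [5] use an averaged form of it. Other approaches assume instead that the limit is a distribution of order zero [6], or that the family of bodies has a prescribed scaling behavior [7].

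Malament [8] showed that condition 1 cannot simply be dropped. Weatherall [9] showed that the weak energy condition permits bodies along spacelike curves. His examples are geodesics, however, and he closed by asking whether a weaker condition, the weak energy condition in particular, forces geodesic motion when the curve may be timelike, null or spacelike. A footnote in [4] remarks that the weak or strong condition can often replace the dominant one, but we know of no proof that answers the question.

Our first main result (Theorem 3.4) is that the answer is yes, and that the null energy condition is already enough. Theorem 3.5 shows that no closed convex pointwise condition does better. The earlier proofs use the energy crossing a slice to bound every component of $T^{ab}$ on that slice, and this bound is no longer available. We replace it by a volume-preserving vector field that switches on across a null hypersurface.

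Quantum fields violate pointwise energy conditions [10], while in Minkowski spacetime they obey the averaged null energy condition (ANEC) [11]. It is therefore natural to ask whether the ANEC also forces geodesic motion. Our second main result (Theorem 4.4) is that, for timelike curves and under a polynomial bound on the stresses, the answer depends on the background. If the null convergence condition holds, the ANEC gives geodesic motion exactly when $R_{ab}=\Lambda g_{ab}$.

Section II fixes definitions. Sections III and IV treat the pointwise and averaged conditions, and Section V discusses extensions and limitations. Appendix A concerns integration over light rays. The proofs of the lemmas are collected in Appendix B.

## II. Preliminary definitions

A spacetime is a connected smooth Lorentzian manifold of dimension $n\ge3$ and signature $(-,+,\dots,+)$. A curve is a smooth embedding $\gamma:I\to M$ of an open interval or a circle. Its causal character may vary from point to point. We call it a *geodesic* if its acceleration is everywhere tangent to it.

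We write $T\cdot h=T^{ab}h_{ab}$ and $(\mathcal DX)_{ab}=\nabla_{(a}X_{b)}$. The trace of $\mathcal DX$ is $\operatorname{div}X$. If $\nabla_aT^{ab}=0$ and $\operatorname{supp}T\cap\operatorname{supp}X$ is compact, then
$$\int T\cdot\mathcal DX\,dV=0. \tag{2.1}$$

**Definition 2.1.** A symmetric tensor $T^{ab}$ obeys the *null energy condition* (NEC) if $T^{ab}k_ak_b\ge0$ for all null $k_a$.

The weak, strong and dominant conditions each imply the NEC. As in [4], we work with the dual cone of test tensors. We write $h\ge0$ if $h_{ab}w^aw^b\ge0$ for all vectors $w$, and $h>0$ if the inequality is strict for $w\ne0$. Because $g$ is indefinite, a tensor $h>0$ can be trace-free. An example, in any orthonormal frame, is
$$e=\operatorname{diag}\Big(1,\frac1{n-1},\dots,\frac1{n-1}\Big). \tag{2.2}$$

**Proposition 2.2.** *Let $T$ obey the NEC and let $h\ge0$ be trace-free. Then $T\cdot h\ge0$. If $h>0$ and $T\cdot h=0$, then $T$ is a multiple of $g$.*

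This follows from a standard rank-one decomposition [12], which we recall in Appendix B.

About any compact arc of $\gamma$ there are *tubular coordinates* $(s,x)$. Here $s$ ranges over an open interval and $x$ over a ball $B\subset\mathbb R^{n-1}$ centered at $0$. We have $\gamma(s)=(s,0)$, and the rest of $\gamma$ does not enter the chart. For a vector field $W$ on the chart, put
$$W^\natural=W-\Big(|g|^{-1/2}\int_0^{x^1}|g|^{1/2}\operatorname{div}W\,dx^1\Big)\frac{\partial}{\partial x^1}.$$
Then $\operatorname{div}W^\natural=0$, and $W^\natural=W$ on each slice of constant $s$ on which $\operatorname{div}W$ vanishes. If $\operatorname{div}W=0$ on $\gamma$, then $W^\natural-W=O(|x|^2)$, so that $\mathcal DW^\natural=\mathcal DW$ on $\gamma$.

## III. A geodesic principle from the null energy condition

We need two lemmas. The first allows a divergence-free field to start from zero without $\mathcal DX$ ever losing its sign.

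**Lemma 3.1.** *Let $\kappa_a\neq0$ be a null covector at $p$. On some neighborhood $U$ of $p$ there are a smooth function $u$, with $u(p)=0$ and $du(p)=\kappa$, and a smooth divergence-free field $X$, such that $X=0$ where $u\le0$ and $\mathcal DX>0$ where $u>0$.*

The second is the only place where we use the failure of $\gamma$ to be a geodesic. It is dual to the fact that only geodesics carry nonzero conserved distributions of order zero [6]. The device of prescribing $\mathcal DW$ along the curve is also used in [3].

**Lemma 3.2.** *Suppose $\gamma$ is not a geodesic on $(s_-,s_+)$, where $[s_-,s_+]\subset I$. Let $h$ be a smooth symmetric field along $\gamma$ that vanishes outside $[s_-,s_+]$. Then there is a field $W_a$, affine in $x$ and vanishing for $s\notin[s_-,s_+]$, with $\mathcal DW=h$ on $\gamma$. If $h$ vanishes for $s$ near $s_\pm$, so does $W$.*

Together they produce a test field that detects acceleration.

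**Proposition 3.3.** *Suppose $\gamma$ is not a geodesic on $(s_-,s_+)$, where $[s_-,s_+]\subset I$. Then there is a smooth, compactly supported, divergence-free field $X$ on $M$ such that $\mathcal DX\ge0$ on a neighborhood of $\gamma[I]$, and $\mathcal DX>0$ at $\gamma(s)$ for $s_-<s<s_+$.*

**Proof.** Work in tubular coordinates. Apply Lemma 3.1 at $\gamma(s_-)$ with $\kappa(\dot\gamma)>0$, obtaining $U_-$, $u_-$ and $X_-$. For small $\delta$, the function $u_-\circ\gamma$ is strictly increasing on $[s_--2\delta,s_-+2\delta]$. Shrink $B$ so that $[s_--2\delta,s_-+2\delta]\times\bar B\subset U_-$ and
$$u_-<0\quad\text{on }[s_--2\delta,s_--\delta]\times\bar B. \tag{3.1}$$
Let $\chi_-(s)$ be a cutoff equal to $1$ for $|s-s_-|\le\delta$ and supported in $|s-s_-|<2\delta$. Make the mirror construction at $\gamma(s_+)$, with $\kappa(\dot\gamma)<0$. Take $4\delta<s_+-s_-$, and set
$$Z=(\chi_-X_-+\chi_+X_+)^\natural .$$

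By (3.1), for $s\le s_-+\delta$ the field in parentheses is $X_-$ extended by zero. It is divergence-free there, so $\natural$ does not alter it. The same holds for $s\ge s_+-\delta$. In these two end regions, therefore, $\mathcal DZ\ge0$, with strict inequality at the points $\gamma(s)$ with $s_-<s<s_+$.

Next choose a smooth $\varphi\ge0$, compactly supported in $(s_-,s_+)$ and positive on $[s_-+\delta,s_+-\delta]$. Define $e$ by (2.2) in a smooth frame along the arc, and let $W$ be given by Lemma 3.2 with $h=\varphi e$. Since $e$ is trace-free, $\mathcal DW^\natural=\varphi e$ on $\gamma$. For a large constant $C$, the divergence-free field
$$X=Z+CW^\natural \tag{3.2}$$
thus has $\mathcal DX>0$ at $\gamma(s)$ for all $s\in(s_-,s_+)$.

Let $K\subset(s_-,s_+)$ be a compact interval containing $[s_-+\delta,s_+-\delta]$ and the support of $W$ in $s$. Shrink $B$ so that $\mathcal DX>0$ on $K\times\bar B$. For $s\notin K$ we have $X=Z$. Hence $\mathcal DX\ge0$ on the whole chart.

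It remains to cut off in $x$. Contracting $X$ with the volume form of the chart gives a closed $(n-1)$-form. Its pullback to the axis is zero, because $n-1\ge2$. The homotopy formula for $(s,x)\mapsto(s,\tau x)$ therefore writes it as $d\alpha$, where $\alpha$ has compact support in $s$. Replace $d\alpha$ by $d(\zeta\alpha)$, with $\zeta(x)$ compactly supported in $B$ and equal to $1$ near $0$. The corresponding vector field, extended by zero, has all the stated properties. $\square$

We can now state the first main result.

**Theorem 3.4.** *Let $\gamma$ be a curve of arbitrary causal character in a spacetime $(M,g_{ab})$. Assume that every open neighborhood of $\gamma[I]$ contains the support of a smooth symmetric field $T^{ab}$ such that*

1. *$T^{ab}$ obeys the null energy condition;*
2. *$\nabla_aT^{ab}=0$; and*
3. *$T^{ab}$ is not identically zero.*

*Then $\gamma$ is a geodesic.*

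**Proof.** Suppose the acceleration of $\gamma$ fails to be tangent at $s_*$. We construct one neighborhood that supports no such field.

Cover $I$ by compact arcs $K_1,K_2,\dots$, each lying, together with $s_*$, in the interior of a larger compact arc. Proposition 3.3 gives compactly supported divergence-free fields $Y_i$ with $\mathcal DY_i\ge0$ near $\gamma[I]$ and $\mathcal DY_i>0$ on $\gamma[K_i]$. Fix a point $q\notin\gamma[I]$.

We choose inductively fields $X_i$, open sets $N_i\supset\gamma[I]$, and relatively compact open sets $O_i\supset\gamma[K_i]$ not containing $q$, so that
$$\mathcal DX_i\ge0\text{ on }N_i,\qquad \mathcal DX_i>0\text{ on }\bar O_1\cup\dots\cup\bar O_i,\qquad O_i\subset N_1\cap\dots\cap N_i .$$
Start with $X_0=0$ and put $X_i=X_{i-1}+\epsilon_iY_i$. For small $\epsilon_i>0$, strict positivity persists on the compact set $\bar O_1\cup\dots\cup\bar O_{i-1}$. Moreover $\mathcal DX_i\ge0$ near $\gamma[I]$ and $\mathcal DX_i>0$ on $\gamma[K_i]$. So $N_i$ and $O_i$ can be chosen as required.

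Let $O=\bigcup_iO_i$. Each $\mathcal DX_i$ is trace-free, nonnegative on all of $O$, and positive on $O_i$. Suppose $T$ is supported in $O$ and satisfies conditions 1 and 2. By Proposition 2.2, $T\cdot\mathcal DX_i\ge0$ everywhere, and by (2.1) it vanishes identically. Hence $T$ is a multiple of $g$ on each $O_i$, and so $T=\tau g$ on $M$ for some function $\tau$. Conservation makes $\tau$ constant, and $\tau(q)=0$. Thus $T=0$, contrary to condition 3. $\square$

To see that the hypothesis is optimal, let a *convex energy condition* be a nonempty closed convex cone $\mathcal C$ of symmetric tensors on Minkowski space that is invariant under the Lorentz group. A field obeys $\mathcal C$ if its orthonormal components lie in $\mathcal C$ at each point. The null, weak, strong and dominant conditions are all of this kind.

**Theorem 3.5.** *Theorem 3.4 remains true with a convex energy condition $\mathcal C$ in place of the NEC if and only if $\mathcal C$ or $-\mathcal C$ implies the NEC.*

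**Proof.** Sufficiency follows by applying Theorem 3.4 to $T$ or $-T$.

For necessity, let $T\in\mathcal C$ and let $k,l$ be null with $k\cdot l=-1$. Apply the boost $k\mapsto\lambda k$, $l\mapsto l/\lambda$, divide by $\lambda^2$, and let $\lambda\to\infty$. This shows that $T(l,l)\,k\otimes k\in\mathcal C$. If neither $\mathcal C$ nor $-\mathcal C$ implies the NEC, it follows that $\pm k\otimes k\in\mathcal C$ for every null $k$. Such tensors span the trace-free tensors, so $\mathcal C$ contains all of those.

Now consider the equations $p_aP^{ab}=0$ and $\eta_{ab}P^{ab}=0$ for a symmetric $P^{ab}$, over the field of rational functions of $p$. There are $n+1$ equations in $n(n+1)/2>n+1$ unknowns. Clearing denominators, we obtain a nonzero polynomial solution. For any nonzero test function $\phi$ on Minkowski spacetime, $T^{ab}=P^{ab}(\partial)\phi$ is conserved and trace-free, and its Fourier transform is nonzero. Its support can be placed in any open set. So every curve satisfies the modified hypotheses. $\square$

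## IV. A geodesic principle from the averaged null energy condition

In this section $\gamma$ is timelike and parametrized by proper time. The interval $I$ is bounded, and $\gamma$ extends to an embedding of a neighborhood of $\bar I$. We use Fermi coordinates $(t,x)$ on a tube $\mathcal T=I\times B$, so that $g=\eta+O(|x|)$. Norms of tensors refer to these coordinates.

A *body of radius $r$* is a smooth, symmetric, conserved field $T$ on $\mathcal T$ that vanishes for $|x|\ge r$. It obeys the *ANEC* if
$$\int T_{ab}\dot\sigma^a\dot\sigma^b\,d\lambda\ge0$$
for every affinely parametrized null geodesic segment $\sigma$ in $\mathcal T$ with both endpoints in $\{|x|\ge r\}$.

Light rays passing near $\gamma$ are labeled by a time $s$, a direction $\omega\in S^{n-2}$, and an impact parameter $z\in\omega^\perp\subset\mathbb R^{n-1}$ (see Appendix A). Let $LT(s,\omega,z)$ be the above integral along that ray. Put $d\mu=ds\,d\omega\,dz$, where $d\omega$ has total mass one. For a compact interval $J\subset I$ and small $r$, set
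$$m_J(T)=\int_{s\in J}LT\,d\mu .$$
This is our measure of mass. For a straight line in Minkowski spacetime it is $|J|$ times the total energy of the body.

**Definition 4.1.** The curve $\gamma$ *carries a tame family* if there are a compact interval $J\subset I$, an integer $N$, and bodies $T_j$ of radii $r_j\to0$ that obey the ANEC and satisfy
$$m_J(T_j)>0,\qquad \int_{\mathcal T}|T_j|\,dV\le r_j^{-N}m_J(T_j).$$

Since $N$ is arbitrary, the positive and negative energies in such a body may each exceed its mass by any fixed power of $1/r_j$. The fields $T_j/m_J(T_j)$ need not be bounded even as distributions.

The ANEC constrains those averages of $T$ that are positive superpositions of light-ray integrals (compare [13]). For a function $f$ on the space of rays, define the tensor field $L^*f$ by
$$\int f\,LT\,d\mu=\int T\cdot L^*f\,dV. \tag{4.1}$$
We want to write $\mathcal DX$ in the form $L^*f$, to high order on $\gamma$. The first step is algebraic. Write $k=(1,\omega)$ and $x_\perp=x-(x\cdot\omega)\omega$, and let $i,j$ denote spatial indices.

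**Lemma 4.2.** *Let $H^{ab}(x)$ be a symmetric tensor whose components are homogeneous polynomials of degree $d$ on $\mathbb R^{n-1}$. Suppose $\eta_{ab}H^{ab}=0$ and $\partial_iH^{ib}=0$. Then*
$$H^{ab}(x)=\int F(\omega,x_\perp)\,k^ak^b\,d\omega$$
*for some smooth $F(\omega,z)$ that is a homogeneous polynomial of degree $d$ in $z$.*

This is a polynomial counterpart of the known description of the kernel of the light ray transform [14]. Einstein's equation enters at the second step.

**Lemma 4.3.** *Suppose $R_{ab}=\Lambda g_{ab}$. Fix $[s_-,s_+]\subset I$ and $N\ge2$. There is an integer $\ell\ge1$ with the following property. Let $W_a$ be affine in $x$, vanish for $t\notin[s_-,s_+]$, and satisfy $\mathcal DW=\varphi(t)e$ on $\gamma$. Then there are a smooth field $X$ and a smooth function $f(s,\omega,z)$, each vanishing when its time variable is outside $[s_-,s_+]$, such that*
$$\mathcal DX-L^*f=O(|x|^N),\qquad |f(s,\omega,z)-\varphi(s)|\le C|z|\,w_\ell(s)\quad(|z|\le1).$$
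*Here $w_\ell(s)$ is the sum of the absolute values, at $s$, of the coefficients of $W$ and their first $\ell$ derivatives.*

We can now state the second main result.

**Theorem 4.4.**

*(a) Suppose $R_{ab}=\Lambda g_{ab}$ and $\gamma$ is not a geodesic. For every compact interval $J\subset I$ and every $N\ge2$, there are $C$ and $r_0>0$ such that*
$$m_J(T)\le C\int_{\mathcal T}|x|^N|T|\,dV \tag{4.2}$$
*for all bodies of radius less than $r_0$ that obey the ANEC. In particular, in an Einstein spacetime only geodesics carry tame families.*

*(b) Suppose $R_{ab}k^ak^b\ge0$ for all null $k^a$, and $g$ is not Einstein. Then some timelike curve that is not a geodesic carries a tame family.*

**Proof.** (a) Choose $[s_-,s_+]\subset I$ containing $J$ in its interior, with $\gamma$ not a geodesic on $(s_-,s_+)$. Let $\theta\ge0$ be smooth, positive exactly on $(s_-,s_+)$, and monotone near each of $s_\pm$. With $\ell$ as in Lemma 4.3, put $\varphi=\theta^{N\ell}$. Let $W$ be the field constructed in the proof of Lemma 3.2 for $h=\varphi e$.

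Near $s_\pm$, the covector $\xi$ of (B.3) is the integral from $s_\pm$ of $\varphi$ times a smooth function. By monotonicity it is $O(\varphi)$ there. Away from the endpoints, $\theta$ is bounded below. So (B.3) and (B.4) give
$$w_\ell\le C\theta^{N\ell-\ell}=C\varphi^{1-1/N}.$$
Take $X$ and $f$ from Lemma 4.3. By Young's inequality, for $s\in[s_-,s_+]$,
$$f\ge\varphi-C|z|\varphi^{1-1/N}\ge\tfrac12\varphi-C'|z|^N .$$
Multiply by $LT\ge0$ and integrate. Using (4.1) and (2.1), we find
$$\frac12\int\varphi\,LT\,d\mu\le\int T\cdot(L^*f-\mathcal DX)\,dV+C'\int_{s\in[s_-,s_+]}|z|^NLT\,d\mu .$$
Both terms on the right are at most a constant times $\int|x|^N|T|\,dV$, the first by Lemma 4.3 and the second by (A.2). Since $\varphi$ is bounded below on $J$, this proves (4.2).

If $\gamma$ carried a tame family with exponent $N_0\ge1$, then (4.2) with $N=N_0+1$ would give $m_J(T_j)\le Cr_j\,m_J(T_j)$. This is impossible for large $j$.

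(b) For a function $\rho$, consider the improvement term familiar from nonminimally coupled fields [15],
$$S_{ab}[\rho]=\rho R_{ab}-\nabla_a\nabla_b\rho+g_{ab}\Box\rho .$$
The Ricci and Bianchi identities give $\nabla^aS_{ab}[\rho]=\frac12\rho\nabla_bR$. Along a null geodesic segment at whose endpoints $d\rho=0$,
$$\int S_{ab}[\rho]\,\dot\sigma^a\dot\sigma^b\,d\lambda=\int\rho\,R_{ab}\dot\sigma^a\dot\sigma^b\,d\lambda. \tag{4.3}$$
Let $\phi\ge0$ be a smooth function supported in the unit ball of $\mathbb R^{n-1}$, with $\phi(0)=1$. There are two cases.

**Case 1:** $R$ is constant. As $g$ is not Einstein, $R_{ab}k^ak^b>0$ for some null $k$ at some point $p$. Let $\gamma$ be any short non-geodesic timelike curve through $p$. Put $\rho=\phi(x/r)$ and $T=S[\rho]$.

**Case 2:** $\nabla R\ne0$ at some point $p$. Choose a timelike vector at $p$ not parallel to $\nabla R$, and extend it along a spacelike hypersurface. Solving the ordinary differential equation $U^a\nabla_aU^b=-\frac12\nabla^bR$ with these initial data gives a timelike field $U$ near $p$. Let $\gamma$ be a short piece of its integral curve through $p$, which is not a geodesic.

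Choose $\rho_0>0$ with $\operatorname{div}(\rho_0U)=0$, and independent first integrals $y=(y^1,\dots,y^{n-1})$ of $U$ that vanish on $\gamma$. Scale them so that $|x|\le|y|\le C|x|$ on a thin tube. Put $\rho=\rho_0\,\phi(y/r)$ and $T=\rho\,U\otimes U+S[\rho]$.

In each case $T$ is conserved and vanishes for $|x|\ge r$. By (4.3), each of its light-ray integrals equals the integral of a nonnegative function, so the ANEC holds. For some $c>0$, that function is at least $c$ for $|x|\le cr$, for times near that of $p$, and for a fixed open set of directions. Hence $m_J(T)\ge c'r^{n-1}$ if $J$ contains the time of $p$ in its interior. On the other hand $|T|\le Cr^{-2}$, so $\int|T|\,dV\le Cr^{n-3}$. The family is tame with $N=3$. $\square$

In flat spacetime no bound on the stresses is needed. The center-of-mass argument of [1] can be run on null planes.

**Proposition 4.5.** *In Minkowski spacetime, suppose there are bodies $T_j$ along $\gamma$, of radii $r_j\to0$, that obey the ANEC and have $m_J(T_j)>0$. Then $\gamma$ is a geodesic.*

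The proof is in Appendix B.

## V. Discussion

Theorem 3.4 separates two tasks that the dominant energy condition performs in the Geroch–Jang theorem. One is to exclude spacelike curves, and Weatherall's example [9] shows that the weak energy condition cannot do this. The other is to make the curve a geodesic. For that, by Theorem 3.5, the null energy condition is exactly what is needed.

Strict confinement is not essential. Let $X$ be as in Proposition 3.3, with $\mathcal DX\ge0$ on an open set $N\supset\gamma[I]$ and $\mathcal DX>0$ on a compact set $V\subset N$. By Proposition 2.2 and compactness, $T\cdot\mathcal DX$ controls the trace-free part $T^\circ$ on $V$. So (2.1) gives
$$\int_V|T^\circ|\,dV\le C\int_{\operatorname{supp}X\setminus N}|T^\circ|\,dV$$
for every conserved $T$ obeying the NEC. If such a field is present along a non-geodesic arc, a comparable amount of it must lie outside $N$. This is the analogue of the tracking theorem of [4].

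One can also let the body perturb the metric.

**Corollary 5.1.** *Suppose $\gamma$ is not a geodesic on $(s_-,s_+)$, and let $K_0\subset(s_-,s_+)$ be compact. There are a tube $(s_--2\delta,s_++2\delta)\times B$ about this arc, and a neighborhood $\mathcal U$ of $g$ in the topology of smooth convergence on compact sets, with the following property. If the Einstein tensor of $\tilde g\in\mathcal U$ obeys the NEC of $\tilde g$ in the tube and vanishes near its lateral boundary, then $\tilde g$ is Ricci-flat on $K_0\times B$.*

**Proof.** In the proof of Proposition 3.3, choose $K$ to contain $K_0$ in its interior. Rebuild the field (3.2) for $\tilde g$, keeping the same cutoffs, the same $W$ and $C$, and, in the proof of Lemma 3.1, the same $Y$ and the same Cauchy data for $u$ and $A$. Solutions of these noncharacteristic Cauchy problems depend continuously on the metric, on a fixed small neighborhood.

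After that neighborhood is shrunk, each of the following is a strict inequality on a compact set: positivity of $\nabla\nabla u$ on a fixed field of hyperplanes transverse to $\nabla u$; the inequalities (B.2) and (3.1); and $\mathcal DX>0$ on $K\times\bar B$. They therefore persist for $\tilde g$ near $g$. Now (2.1) and Proposition 2.2 show that the Einstein tensor is a multiple of $\tilde g$ on $K\times B$. The multiple is constant by the Bianchi identity, and it is zero near the lateral boundary. $\square$

This weakens the energy condition of Ehlers and Geroch [3]. It does not contain their theorem, which requires the metrics to be close only in $C^1$.

Theorem 4.4 has two limitations. First, we do not know whether tameness can be dropped in curved Einstein spacetimes, as it can in flat spacetime. Second, we assume the ANEC for each passage of a light ray through the body. For quantum fields in curved spacetime this is a real hypothesis, since the available proofs concern achronal geodesics and violations are known in general [16]. Within these limits, the theorem characterizes the vacuum Einstein equation by the motion of bodies: given null convergence, $R_{ab}=\Lambda g_{ab}$ holds if and only if every timelike curve that carries a tame family is a geodesic.

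## Appendix A: Integration over light rays

We use the Fermi coordinates of Section IV, with $s$ restricted to a compact subinterval of $I$. Let $\sigma_{s,\omega,z}$ be the future-directed null geodesic with $\sigma(0)=(s,z)$ whose initial tangent has spatial components $\omega$. Fix a small $\lambda_0$, restrict to $|z|,|\lambda|\le\lambda_0$, and put
$$LT(s,\omega,z)=\int_{-\lambda_0}^{\lambda_0}T_{ab}\dot\sigma^a\dot\sigma^b\,d\lambda .$$

Write $y=z+\lambda\omega$, so that $dy=dz\,d\lambda$. Let $(t,x)=\sigma(\lambda)$, and let $\omega'$ be the unit vector along the spatial part of $\dot\sigma(\lambda)$. Then
$$t=s+\omega\cdot y+O(|y|^2),\qquad x=y+O(|y|^2),\qquad\omega'=\omega+O(|y|). \tag{A.1}$$
In particular $|y|/2\le|x|\le2|y|$. If $r<\lambda_0/2$, the endpoints of each segment lie outside a body of radius $r$, so the ANEC gives $LT\ge0$.

The map $(s,y,\omega)\mapsto(t,x,\omega')$ is the identity on $y=0$ and has Jacobian one there. It is therefore a diffeomorphism near that set. Changing variables and using $|z|\le2|x|$, we obtain, for bodies of small radius,
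$$\int|z|^N|LT|\,d\mu\le C\int|x|^N|T|\,dV. \tag{A.2}$$

Now let $f$ be smooth, with compact support in $s$. The same change of variables shows that (4.1) holds for every smooth symmetric $T$ supported in a thin tube, where
$$(L^*f)_{ab}(t,x)=\int f(s,\omega,z)\,\dot\sigma_a\dot\sigma_b\,\mathcal J\,d\omega',\qquad\mathcal J=1+O(|x|).$$
Thus $L^*f$ is smooth and trace-free. It is also divergence-free. Indeed, for a test field $Y$, the integrand of $L(\mathcal DY)$ is $\frac d{d\lambda}(Y\cdot\dot\sigma)$, so $L(\mathcal DY)=0$.

Finally, if $f$ is a homogeneous polynomial of degree $d$ in $z$, then (A.1) gives
$$(L^*f)^{ab}=\int f(t,\omega,x_\perp)\,k^ak^b\,d\omega+O(|x|^{d+1}). \tag{A.3}$$
For $f=\varphi(s)$ the leading term is $\varphi(t)e$.

## Appendix B: Supplementary proofs

**Proof of Proposition 2.2.** Write $h=\sum_i\alpha^i\otimes\alpha^i$. The Gram matrix $G^{ij}=g^{ab}\alpha^i_a\alpha^j_b$ has trace zero. An orthogonal transformation of the list $(\alpha^i)$ preserves $h$ and conjugates $G$. Since $G$ is traceless, there is a unit vector $v$ with $v^{\mathsf T}Gv=0$, and the compression of $G$ to $v^\perp$ is again traceless. By induction we can make the diagonal of $G$ vanish. Each $\alpha^i$ is then null or zero, so $T\cdot h\ge0$.

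If $h>0$ and $k$ is null, then $h-\epsilon k\otimes k$ is nonnegative and trace-free for small $\epsilon>0$. So $T\cdot h=0$ forces $T(k,k)=0$ for all null $k$, which means that $T$ is a multiple of $g$. $\square$

**Proof of Lemma 3.1.** Let $\Sigma$ be a spacelike hypersurface through $p$. The vector $\kappa^a$ is transverse to it. We can therefore solve the eikonal equation $\nabla^au\nabla_au=0$ near $p$, with $u(p)=0$, $du(p)=\kappa$, and any compatible data on $\Sigma$. Write $k=du$ and $H=\nabla\nabla u$.

Adding a large positive quadratic form to the data makes $H$ positive definite on $T_p\Sigma$. It is then positive definite on a field of hyperplanes transverse to $k^a$ near $p$. Since $H_{ab}k^b=0$, it follows that $H\ge0$ near $p$.

Let $Y$ be a covector field with $Y(p)=0$. Let $A$ solve the transport equation
$$\nabla_a(Ak^a)+k^aY_a+u^2\operatorname{div}Y=0,\qquad A|_\Sigma=1. \tag{B.1}$$
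Put $\beta=dA+Y$. At $p$ we have $dA|_{T_p\Sigma}=0$ and $k^a\nabla_aA=-\nabla_ak^a$, so $\beta(p)$ does not depend on the choice of $Y$. Hence we may choose $Y$ with $\mathcal DY>\frac14\beta\otimes\beta$ at $p$. On a small neighborhood $U$ we then have
$$A>0,\qquad 1-2u>0,\qquad\mathcal DY>\frac{\beta\otimes\beta}{4A(1-2u)}. \tag{B.2}$$

Let $\psi(u)=\exp(-1/u)$ for $u>0$ and $\psi(u)=0$ otherwise. Then $\psi=u^2\psi'$ and $u^4\psi''=(1-2u)\psi$. Define
$$X_a=\psi'(u)Ak_a+\psi(u)Y_a .$$
This field is smooth and vanishes where $u\le0$. Since $k$ is null, $\operatorname{div}X$ is $\psi'$ times the left side of (B.1), and so is zero.

Where $u>0$, take a vector $w\neq0$ and put $y=k(w)/u^2$. Then
$$\frac{\mathcal DX(w,w)}{\psi}=A(1-2u)y^2+\beta(w)\,y+\frac{A}{u^2}H(w,w)+\mathcal DY(w,w).$$
The term containing $H$ is nonnegative. The sum of the others is positive, by (B.2) and completion of the square in $y$. $\square$

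**Proof of Lemma 3.2.** Use a parallel frame along the arc and its dual coframe. Let $v(s)\in\mathbb R^n\setminus\{0\}$ be the components of $\dot\gamma$. In this proof, dots and norms are Euclidean. For a covector field with components $\xi(s)$ along $\gamma$, we have $\mathcal D\xi(\dot\gamma,\dot\gamma)=v\cdot\xi'$.

Consider the integrals $\int\nu\,ds$ of those $\nu\in C_c^\infty((s_-,s_+),\mathbb R^n)$ that satisfy $v\cdot\nu=0$. We claim that they fill $\mathbb R^n$. If not, some $P\ne0$ is orthogonal to all of them. Taking
$$\nu=\chi\,\Big(P-\frac{P\cdot v}{|v|^2}\,v\Big)$$
for arbitrary cutoffs $\chi\ge0$ shows that $v(s)$ is everywhere proportional to $P$. Then $\gamma$ is a geodesic on $(s_-,s_+)$, contrary to hypothesis.

We can therefore choose such a $\nu$ for which
$$\xi(s)=\int_{s_-}^s\Big(h(\dot\gamma,\dot\gamma)\frac v{|v|^2}+\nu\Big)\,ds' \tag{B.3}$$
vanishes for $s\ge s_+$. Extend $\xi$ so that its coordinate components do not depend on $x$. Along $\gamma$, the tensor $q=h-\mathcal D\xi$ has $q_{ss}=0$. The field
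$$W=\xi+2q_{si}\,x^i\,ds+q_{ij}\,x^i\,dx^j \tag{B.4}$$
then satisfies $\mathcal DW=h$ on $\gamma$. The statements about its support follow from these formulas. $\square$

**Proof of Lemma 4.2.** The integrals in question form a subspace of the finite-dimensional space of symmetric tensors with homogeneous polynomial components of degree $d$. Every linear functional on the latter has the form $H\mapsto Q_{ab}(\partial)H^{ab}$, with $Q_{ab}$ symmetric and homogeneous of degree $d$. It suffices to show that a functional which annihilates the subspace annihilates the given $H$.

Take $F=\chi(\omega)(p\cdot z)^d$ with $\chi$ arbitrary. We find that $Q_{ab}(p)k^ak^b=0$ whenever $p\perp\omega$. Put $S_{ij}=Q_{ij}+Q_{00}\delta_{ij}$. Separating the parts odd and even in $\omega$ gives
$$Q_{0i}(p)\,\omega^i=0,\qquad S_{ij}(p)\,\omega^i\omega^j=0\qquad(\omega\perp p).$$
So for $p\ne0$ we have $Q_{0i}=c(p)p_i$ and $S_{ij}=p_iv_j(p)+p_jv_i(p)$.

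The functions $c$ and $v_i$ are polynomials. Indeed, since $n-1\ge2$ we may choose $j\ne i$, and then, without summation,
$$p_jQ_{0i}=p_iQ_{0j},\qquad 2p_ip_jS_{ij}=p_i^2S_{jj}+p_j^2S_{ii}.$$
Thus $p_i$ divides both $Q_{0i}=cp_i$ and $S_{ii}=2p_iv_i$. Consequently
$$Q_{ab}(\partial)H^{ab}=-Q_{00}(\partial)\,\eta_{ab}H^{ab}+2c(\partial)\,\partial_iH^{i0}+2v_j(\partial)\,\partial_iH^{ij}=0.\qquad\square$$

**Proof of Lemma 4.3.** For a covector field $X$, put $\Theta=\operatorname{div}X$ and $E=\Box X+\Lambda X$. Because $R_{ab}=\Lambda g_{ab}$ with $\Lambda$ constant,
$$2\nabla^a(\mathcal DX)_{ab}=E_b+\nabla_b\Theta,\qquad\operatorname{div}E=\Box\Theta+2\Lambda\Theta. \tag{B.5}$$

We first arrange that $\Theta=O(|x|^d)$ and $E=O(|x|^{d-1})$, by induction on $d=1,\dots,N$. For $d=1$ take $X=W$. Given such an $X$, let $\hat\Theta$ and $\hat E$ be the Taylor terms in $x$ of degrees $d$ and $d-1$. Let $\Delta$ be the Euclidean Laplacian in $x$. The second identity in (B.5) gives
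$$\partial_i\hat E_i=\Delta\hat\Theta .$$
To complete the inductive step, it suffices to add to $X$ a field $Y$, homogeneous of degree $d+1$ in $x$, with
$$\Delta Y_a=-\hat E_a,\qquad\partial_iY_i=-\hat\Theta .$$

The Laplacian is surjective on polynomials, so the first equation has a solution $Y'$. Then $G=-\hat\Theta-\partial_iY'_i$ is harmonic. Put $P=\int_0^{x^1}G\,dx^1$. Since $\partial_1\Delta P=0$, there is a homogeneous polynomial $P'$ in $x^2,\dots,x^{n-1}$ with $\Delta P'=\Delta P$. Adding $P-P'$ to $Y'_1$ solves both equations. We make these choices by fixed linear maps.

At the end we have a field $X$ with $\mathcal DX=\varphi e$ on $\gamma$. The trace of $\mathcal DX$ is $O(|x|^N)$, and by (B.5) its divergence is $O(|x|^{N-1})$.

Next we construct $f=f_0+\dots+f_{N-1}$, with $f_d$ homogeneous of degree $d$ in $z$. Start with $f_0=\varphi(s)$. Suppose that $1\le d<N$ and
$$\mathcal DX-L^*(f_0+\dots+f_{d-1})=O(|x|^d),$$
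as holds for $d=1$ by (A.3). Let $H$ be the Taylor term of degree $d$ of this difference. Fields of the form $L^*f$ are trace-free and divergence-free, so $\eta_{ab}H^{ab}=0$ and $\partial_iH^{ib}=0$ for each $t$.

Apply Lemma 4.2 to a basis of the polynomial tensors satisfying these two equations, and extend linearly. This gives a smooth $f_d$ with $L^*f_d=H+O(|x|^{d+1})$, again by (A.3). The induction yields $\mathcal DX-L^*f=O(|x|^N)$.

At each step, the new coefficients are obtained from the earlier ones by linear differential operators in the time variable, with smooth coefficients independent of $W$. There are finitely many steps. So the coefficients of $X$ and $f$ are obtained from those of $W$ by such operators, of order at most some $\ell$. This gives the statement about supports and the bound on $f-\varphi$. $\square$

**Proof of Proposition 4.5.** Use inertial coordinates $y$, and consider one body $T$ of small radius $r$. For each Killing field $K$, the flux of $T^{ab}K_b$ is the same through all cross-sections of the tube. These fluxes define the momentum $P$ and the angular momentum $\Omega(q)$ about any point $q$.

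Fix $q=\gamma(s)$ and a null vector $k=(1,\omega)$. The function $k\cdot\gamma$ has nonvanishing derivative, so the null plane $\Pi=\{k\cdot(y-q)=0\}$ cuts the body in a cross-section lying within $O(r)$ of $q$. With the measure $\delta(k\cdot(y-q))\,dV$ on $\Pi$, the ANEC gives
$$\int_\Pi T(k,k)=|P\cdot k| .$$
Since $m_J(T)>0$, some such plane contains a ray with positive integral. Hence $P\ne0$.

Let $v$ be a spatial unit vector orthogonal to $\omega$. The null rotation
$$K=(v\cdot(y-q))\,k-(k\cdot(y-q))\,v$$
has flux $\pm\int_\Pi v\cdot(y-q)\,T(k,k)$. The factor $v\cdot(y-q)$ is constant on each generator of $\Pi$, and it is $O(r)$ on the generators that meet the body. By the ANEC, the flux is $O(r|P|)$. The bivectors $k\wedge v$ span all bivectors, so $\Omega(q)=O(r|P|)$.

For two points $q,q'$ of $\gamma$, the difference $\Omega(q)-\Omega(q')$ is a fixed nonzero multiple of $(q-q')\wedge P$. Therefore $(q-q')\wedge P/|P|=O(r)$. Along a subsequence of the given bodies, $P/|P|$ converges to a nonzero vector, and every chord of $\gamma$ is parallel to it. $\square$
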